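\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\mo}{o}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ro}{ro}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vE}{\vec{E}}
\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\gee}{\epsilon}
\newcommand{\gnv}{{\vec{\nu}}}
\newcommand{\gmv}{{\vec{\mu}}}
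\newcommand{\ogn}{\mathring{\nu}}
\newcommand{\forces}{\Vdash}
\newcommand{\append}{{}^\frown}
\newcommand{\restricted}{{\restriction}}
\newcommand{\ordered}[1]{\langle #1\rangle}
\newcommand{\setof}[2]{\{#1\mid #2\}}
\newcommand{\up}[1]{_{\langle #1\rangle\uparrow}}
\newcommand{\down}[1]{_{\langle #1\rangle\downarrow}}

\title[Projections of Magidor-Radin Forcing]{Projections of the Supercompact Extender Based Magidor-Radin Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In the cases of uncountable cofinality, the projections of the supercompact extender based Magidor-Radin forcing which add no bounded subset to $\gk$ are shown to be exactly the projections of a Cohen forcing.
\end{abstract}
\maketitle

\section{Introduction}
This work deals with the problem of identifying the projections of a Prikry type forcing notion.
For Prikry forcing with a normal measure there are few of them: by \cite{GKK}, every nontrivial intermediate model is again a Prikry extension.
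Once normality is dropped many distributive forcing notions appear \cite{BGH}.
By an argument of Gitik (see \cite{Gitik2010}), every $<\gk$-distributive forcing notion is a projection of a Prikry forcing on a strongly compact $\gk$.
Benhamou, Thei and Weltsch \cite{BTW} characterized the projections of the strongly compact Prikry forcings, and the supercompact Prikry forcing is studied in \cite{BenhamouGoldberg}.
In all of these results $\gk$ gets cofinality $\omega$.
Regarding uncountable cofinality, Question 6.3 of \cite{BTW} asks which forcing notions are consistently projections of the supercompact Magidor-Radin forcing of Merimovich \cite{Merimovich2017}.

A projection of a Prikry forcing on $\gk$ adds no bounded subset to $\gk$.
We answer the question for the forcing notions having this property, and more generally for those whose new bounded subsets of $\gk$ all come from a forcing of size less than $\gk$.
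We do not classify the remaining projections, which, like the Magidor-Radin forcing itself, keep adding sets cofinally below $\gk$.

The closest earlier results concern Magidor-Radin forcing with measures.
Its intermediate models are analyzed in \cite{BenhamouGitik}, and it is known to add no fresh subset to $\gk$ when $\gk$ keeps uncountable cofinality (in the regular case this is attributed to Cummings and Woodin).
The idea of pressing down on the stem of a condition belongs to that setting.
With extenders, two direct extensions of a condition need not be compatible, and nontrivial projections adding no bounded subset do exist.

Let us fix the notions appearing in the theorem.
We say $\QQ$ is a projection of $\PP$ if the Boolean completion $\ro(\QQ)$ embeds completely into $\ro(\PP)$.
The Cohen forcing $\Add(\gl,\gee)$ consists of the partial functions from $\gee$ to $2$ of size less than $\gl$.

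Throughout, $\vE=\ordered{E_\xi\mid\xi<\mo(\vE)}$ is a Mitchell increasing sequence of $\gl$-directed extenders with critical point $\gk$, and $j_\xi\colon V\to M_\xi$ are the ultrapower embeddings.
Thus $M_\xi$ is closed under $<\gl$-sequences and contains $\vE\restricted\xi$.
We assume $\gl$ is regular, $\gk<\gl<j_0(\gk)$, $\mu^{<\gk}<\gl$ for each $\mu<\gl$, and $\gl\leq\gee\leq j_0(\gk)$.
We write $\PP$ for the forcing notion $\PP(\vE,\gee)$ of \cite{Merimovich2017}.
When $\cf\mo(\vE)<\gk$ the generic club is made to start above $\cf\mo(\vE)$, as is customary.
A condition in $\PP$ has a lower part $s\in V_\gk$.
The extensions of $s$ form a forcing notion $\LL_s$ of size less than $\gk$, which is a finite product of Magidor-Radin forcings on smaller cardinals.

\begin{theorem*}
Assume the GCH.
Assume that either $\cf\mo(\vE)\geq\gl$, or else $\omega<\cf\mo(\vE)<\gk$ and $\mo(\vE)\leq\gee$.
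Let $\QQ$ be a complete Boolean algebra.
\begin{enumerate}
\item
If $\QQ$ adds no bounded subset to $\gk$, then $\QQ$ is a projection of $\PP$ if and only if it is a projection of $\Add(\gl,\gee)$.
\item
Let $G\subseteq\PP$ be generic and let $A\in V[G]$ be $\QQ$-generic over $V$.
Assume there is a bounded $b\subseteq\gk$ in $V[G]$ such that every bounded subset of $\gk$ in $V[A]$ belongs to $V[b]$.
Then there are $c\in A$ and a lower part $s$ such that $\QQ\restricted c$ is a projection of $\LL_s\times\Add(\gl,\gee)$.
\end{enumerate}
\end{theorem*}

The assumption on $\mo(\vE)$ covers every length for which $\gk$ is shown in \cite{Merimovich2017} to keep uncountable cofinality.
The second item is sharp, since $\LL_s\times\Add(\gl,\gee)$ is a projection of $\PP$ below any condition with lower part $s$.
The theorem holds in every ground model satisfying its assumptions, so no preparation can produce further projections of this kind.

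For example, take $\mo(\vE)=\omega_1$ and $\gl=\gee=\gk^{++}$.
Then $\PP$ changes the cofinality of $\gk$ to $\omega_1$ and collapses $\gk^+$.
Yet none of $\Add(\gk,\gk)$, $\Add(\gk^+,\gk^+)$ and $\Col(\gk,\gk^+)$ is a projection of $\PP$.
Neither is a forcing which shoots a club through a stationary and co-stationary subset of $\gk$ without adding bounded subsets, nor one which changes the cofinality of $\gk$ without adding bounded subsets, as in \cite{Gitik1986}.
On the other hand, $\PP$ does add a Cohen subset to $(\gk^{++})^V$.

If instead $\mo(\vE)=\gl^{++}$, then $\gk$ stays measurable, and the projections adding no bounded subset to $\gk$ are exactly the same ones.

The work is arranged as follows.
Section \ref{sec:Extenders} sets up the measures and the form of normality we use.
Section \ref{sec:Forcing} recalls the forcing notion, quotes the facts needed about it, and exhibits the Cohen projection.
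Section \ref{sec:Reflection} is the combinatorial core.
It shows that a subset of an ordinal less than $\gl$, all of whose small pieces are added by one lower part, is itself added by a lower part.
The theorem is deduced in section \ref{sec:Projections}.

Beyond basic forcing and large cardinals, we use only Fact \ref{Quoted}.

\section{Extenders and Normality}\label{sec:Extenders}
We assume the GCH from now on.
A Mitchell increasing sequence of extenders is regarded as carrying its two parameters with it; for $\vE$ and its initial segments these are $\gl$ and $\gee$.
An extender sequence is a pair $\ordered{\alpha,\vec e\,}$ of an ordinal and such a sequence.
Its order is the length of $\vec e$.

Let $d\in[\gee]^{<\gl}$ with $\gk\in d$.
An object on $d$ is a function $\nu$ with $\gk\in\dom\nu\in[d]^{<\gk}$ whose values are extender sequences $\nu(\alpha)=\ordered{\ogn(\alpha),\vec e_\nu}\in V_\gk$, where $\ogn$ is increasing and $\ogn(\gk)$ is inaccessible.
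The set of objects on $d$ is $\OB(d)$.
Note $|\OB(d)|<\gl$.
We write $\gk(\nu)$ for $\ogn(\gk)$ and $\mo(\nu)$ for the length of $\vec e_\nu$.
We write $\mu<\nu$ if $\dom\mu\subseteq\dom\nu$, $|\mu|<\gk(\nu)$ and $\ran\mu\subseteq V_{\gk(\nu)}$.
In this case $\mu{\downarrow}\nu$ denotes the function $\mu\circ\ogn^{-1}$.

Let $\mc_\xi(d)\in j_\xi(\OB(d))$ be the function with domain $j_\xi''d$ which sends $j_\xi(\alpha)$ to $\ordered{\alpha,\vE\restricted\xi}$.
It generates the $\gk$-complete ultrafilter
\[
E_\xi(d)=\setof{X\subseteq\OB(d)}{\mc_\xi(d)\in j_\xi(X)}.
\]
If $d\subseteq d'$ then restriction to $d$ projects $E_\xi(d')$ to $E_\xi(d)$.
A set is $\vE$-large if it belongs to $E_\xi(d)$ for every $\xi<\mo(\vE)$.

The members of $j_\xi(\OB(d))$ which are below $\mc_\xi(d)$ have size less than $\gk$ and range in $V_\gk$.
Hence they are exactly the objects $j_\xi(\mu)$ for $\mu\in\OB(d)$.
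Moreover, $j_\xi(\mu){\downarrow}\mc_\xi(d)=\mu$.

\begin{claim}\label{Normality}
Assume $X\in E_\xi(d)$, and each $\nu\in X$ is assigned a pair consisting of an element of $V_{\gk(\nu)}$ and a finite sequence of objects below $\nu$.
Then the assignment is constant on a set in $E_\xi(d)$.
\end{claim}
\begin{proof}
The pair assigned in $M_\xi$ to $\mc_\xi(d)$ has the form $\ordered{s,j_\xi(\gmv)}$ with $s\in V_\gk$.
Thus it is $j_\xi(\ordered{s,\gmv})$.
\end{proof}

\section{The Forcing Notion}\label{sec:Forcing}
We recall the forcing of \cite{Merimovich2017}, spelling out the bookkeeping in the Cohen parts.
We omit the normalization $|d|+1\subseteq d$, which only selects a dense set of conditions.

\begin{definition}
The forcing notion $\CC$ consists of the functions $f$ with $\gk\in\dom f\in[\gee]^{<\gl}$ such that each $f(\alpha)$ is a finite increasing sequence of extender sequences from $V_\gk$, whose orders are non-increasing and less than $\mo(\vE)$.
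It is ordered by reverse inclusion, and so it is $<\gl$-closed.
We write $E_\xi(f)$ for $E_\xi(\dom f)$.

A block for $\vE$ is a pair $\ordered{f,T}$, where $f\in\CC$, the set $T\subseteq\OB(\dom f)$ is $\vE$-large, and $f(\alpha)\in V_{\gk(\nu)}$ whenever $\nu\in T$ and $\alpha\in\dom\nu$.
We call $f$ the Cohen part of the block.
Set $\ordered{g,S}\leq^*\ordered{f,T}$ if $g\supseteq f$ and $\nu\restricted\dom f\in T$ for each $\nu\in S$.
If in addition $g=f$ we write $\leq^{**}$.

Blocks for the sequences $\vec e_\nu$ are defined in the same way.
The relations $\leq^*$ and $\leq^{**}$ are applied to finite sequences of blocks coordinatewise.
\end{definition}

\begin{definition}
Let $p=\ordered{f,T}$ be a block and $\nu\in T$.
For $\alpha\in\dom\nu$ write $f(\alpha)=x_\alpha\append y_\alpha$, where $y_\alpha$ consists of the entries of order less than $\mo(\nu)$.
\begin{enumerate}
\item
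The block $p\up{\nu}$ has the large set $\setof{\mu\in T}{\nu<\mu}$.
Its Cohen part $f\up{\nu}$ has the value $x_\alpha\append\ordered{\nu(\alpha)}$ at $\alpha\in\dom\nu$, and agrees with $f$ elsewhere.
\item
If $\mo(\nu)>0$ then $p\down{\nu}$ is the block for $\vec e_\nu$ whose Cohen part sends $\ogn(\alpha)$ to $y_\alpha$, and whose large set is
\[
T\down{\nu}=\setof{\mu{\downarrow}\nu}{\mu\in T,\ \mu<\nu,\ \mo(\mu)<\mo(\nu)}.
\]
If $\mo(\nu)=0$ then this block is absent.
\end{enumerate}
Adding $\nu$ to $p$ results in $p_{\ordered{\nu}}=p\down{\nu}\append p\up{\nu}$.
For an increasing sequence $\gnv$ from $T$ we get $p_{\ordered{\gnv}}$ by adding its members in turn to the last block.
The last block of $p_{\ordered{\gnv}}$ is denoted $p\up{\gnv}$, and its Cohen part $f\up{\gnv}$.
\end{definition}

An object $\nu$ can be added only if $T\down{\nu}$ is $\vec e_\nu$-large.
This holds on an $\vE$-large set, since
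\begin{equation}\label{eq:Reflect}
j_\xi(T)\down{\mc_\xi(\dom f)}=\setof{\mu\in T}{\mo(\mu)<\xi}.
\end{equation}
We tacitly consider only such objects.

\begin{definition}
An extension of a finite sequence of blocks is obtained by replacing each of its blocks $p$ with a $\leq^*$-extension of some $p_{\ordered{\gnv}}$.
The forcing notion $\PP$ consists of the extensions of the blocks for $\vE$.
If $\cf\mo(\vE)<\gk$ we admit only objects with $\gk(\nu)>\cf\mo(\vE)$.
\end{definition}

A condition has the form $s\append p$, where $p$ is a block for $\vE$ and $s\in V_\gk$ is the lower part.
Let $\LL_s$ be the set of extensions of $s$.
Below $s\append p$ the forcing $\PP$ is the product of $\LL_s$ with the set of extensions of $p$.
So a generic $G$ containing $s\append p$ induces a generic $G_s\subseteq\LL_s$.
We call a set in $V[G]$ \emph{low} if it belongs to $V[G_s]$ for the lower part $s$ of some condition in $G$.

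\begin{claim}\label{Commute}
Let $p=\ordered{f,T}$ be a block.
\begin{enumerate}
\item
Assume $\gmv\append\ordered{\nu}$ is an increasing sequence from $T$, and all members of $\gmv$ have order less than $\mo(\nu)$.
Then $p_{\ordered{\gmv,\nu}}$ is also the result of adding $\nu$ to $p$ and then adding $\gmv{\downarrow}\nu$ to $p\down{\nu}$.
In particular, $p\up{\gmv,\nu}=p\up{\nu}$.
\item
If $q\leq^*p_{\ordered{\gnv}}$ then $\gnv$ is determined by $p$ and $q$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) It is enough to consider a single $\mu$.
For $\alpha\in\dom\mu$ write $f(\alpha)=x\append y\append z$, where $z$ consists of the entries of order less than $\mo(\mu)$, and $x$ of those of order at least $\mo(\nu)$.
Both procedures put $z$ in the block of $\mu$, $y\append\ordered{\mu(\alpha)}$ in the block of $\nu$, and $x\append\ordered{\nu(\alpha)}$ in the last block.
The other coordinates are unaffected by $\mu$.
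The large sets agree by the transitivity of $<$.

(2) The domain of the last object of $\gnv$ is the set of $\alpha\in\dom f$ at which the last Cohen part of $q$ differs from $f$.
Its values are the last entries at these coordinates.
Knowing this object, we can undo its addition, reading the entries it removed from its own block.
Now continue by induction.
\end{proof}

A fat tree on $d$ is a tree of increasing sequences from $\OB(d)$, with all maximal nodes of the same finite length, in which the successors of each non-maximal node form a set belonging to some $E_\xi(d)$.
The following results are proved in sections 3--5 of \cite{Merimovich2017}.
As usual, $\chi$ is a large enough regular cardinal.

\begin{fact}[Merimovich]\label{Quoted}
\leavevmode
\begin{enumerate}
\item\label{F:Prikry}
$\PP$ has the $\gl^+$-cc and the Prikry property.
On the blocks for a sequence with critical point $\rho$, the order $\leq^*$ is $<\rho$-closed.
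Consequently, every bounded subset of $\gk$ in $V[G]$ is low.
\item\label{F:Good}
For each set $X\in H_\chi$ and $f_0\in\CC$ there is a \emph{good pair} $\ordered{N,f}$ with $X\in N$ and $f\supseteq f_0$.
For a good pair, $\PP\in N\prec H_\chi$, $|N|<\gl$, $N\cap\gl\in\gl$, $N$ is closed under $<\gk$-sequences, $f\in\CC$, $f\subseteq N$, and $f$ extends a member of $D\cap N$ for each dense open $D\subseteq\CC$ in $N$.
If $\ordered{N,f}$ is a good pair then so is each $\ordered{N,f\up{\gnv}}$.
\item\label{F:Tree}
Assume $\ordered{N,f}$ is a good pair, $s\append\ordered{f,T}\in\PP$, and $D\in N$ is a dense open subset of $\PP$.
Then there are $s'\leq s$, a fat tree $S$, and for each maximal $\gmv\in S$ some $r(\gmv)\leq^{**}\ordered{f,T}_{\ordered{\gmv}}$, such that $s'\append r(\gmv)\in D$.
\item\label{F:Predense}
Assume $p=\ordered{f,T}$ is a block, $X\in E_\xi(f)$, and $r(\nu)\leq^{**}p_{\ordered{\nu}}$ for each $\nu\in X$.
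Then $\setof{r(\nu)}{\nu\in X}$ is predense below some $p^*\leq^{**}p$.
\item\label{F:Cover}
For each dense open $D\subseteq\PP$ and $q\in\PP$, a subset of $D$ of size less than $\gl$ is predense below some $q^*\leq^*q$.
\end{enumerate}
\end{fact}

If $\ordered{N,f}$ is a good pair then each member of $N$ of size less than $\gl$ is a subset of $N$.
In particular $V_\gk\subseteq N$.
For an open set $U$ in a forcing notion, let $U^\perp$ be the set of conditions with no extension in $U$.
The set $U\cup U^\perp$ is dense open.

We close the section by showing that Cohen forcing is a projection of $\PP$.

\begin{claim}\label{Cohen}
\leavevmode
\begin{enumerate}
\item
Below any condition, $\CC$ is equivalent to $\Add(\gl,\gee)$.
\item
$\Add(\gl,\gee)$ is a projection of $\PP$, and $\LL_s\times\Add(\gl,\gee)$ is a projection of $\PP$ below any condition with lower part $s$.
\end{enumerate}
\end{claim}
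\begin{proof}
(1) Partition the coordinates outside the domain of the condition into $|\gee|$ pieces of size $\gk$.
The extensions which add only whole pieces are dense, and a piece can be filled in $2^\gk$ ways.
The same grouping gives an isomorphic dense subset of $\Add(\gl,\gee)$.

(2) Partition $\gee$ into pieces $\ordered{I_\eta\mid\eta<\gee}$ of size $\gk$.
The conditions $q$ whose last Cohen part $f$ has a union of pieces as its domain are dense.
For such $q$, and $I_\eta\subseteq\dom f$, let $\pi(q)(\eta)=1$ if $f(\alpha)$ is nonempty for $\gk$ many $\alpha\in I_\eta$, and let $\pi(q)(\eta)=0$ otherwise.
Adding an object changes $f$ at fewer than $\gk$ coordinates, hence $\pi$ is order preserving.
Given $c\supseteq\pi(q)$, fill each new piece with empty sequences, or with copies of one fixed nonempty sequence, as $c$ dictates.
This gives $q'\leq^*q$ with the same lower part and $\pi(q')=c$.
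Both assertions follow.
\end{proof}

\section{Sets with Low Approximations}\label{sec:Reflection}
From now on $\mo(\vE)$ satisfies the assumption of the theorem.
Let $\dot A$ be a name for a subset of an ordinal $\delta$.
We say that a condition with lower part $s_0$ \emph{approximates} $\dot A$ if it forces $\dot A\cap x\in V[\dot G_{s_0}]$ for each $x\in([\delta]^{<\gk})^V$.
Extensions of such a condition approximate $\dot A$ as well.
This section is devoted to the following claim.

\begin{claim}\label{Reflection}
If $q_0$ approximates $\dot A$ and $a\in[\delta]^{<\gl}$, then $q_0$ forces that $\dot A\cap a$ is low.
\end{claim}

Assume the claim fails.
Strengthening $q_0$ and enumerating $a$, we may assume $\dot A$ is a name for a subset of some $\gamma<\gl$, and $q_0$ forces that $\dot A$ is not low.
Set $\theta=\cf\mo(\vE)$.
If $\theta<\gk$, fix an increasing continuous sequence $\ordered{\xi_i\mid i<\theta}$ of nonzero ordinals cofinal in $\mo(\vE)$.

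Take a good pair $\ordered{N,f}$ with $\dot A,\gamma\in N$, such that $f$ extends the last Cohen part of $q_0$ and $\gamma\subseteq\dom f$.
If $\theta<\gk$, arrange also that each $\xi_i$ belongs to $\dom f$.
Fix a block $p=\ordered{f,T}$ with $s_0\append p\leq^*q_0$, where $s_0$ is the lower part of $q_0$.

A \emph{position} is a condition $\pi=s\append p\up{\gnv}$, where $s$ extends the lower part of $s_0\append p_{\ordered{\gnv}}$.
We write $\pi<\nu$ if $\pi$ can be presented in this way with $s\in V_{\gk(\nu)}$ and with all members of $\gnv$ below $\nu$.
There are fewer than $\gl$ positions.

\begin{definition}
Let $\pi=s\append r$ be a position.
The set $X_\pi$ consists of the objects $\nu$ of positive order in the large set of $r$ for which there are $u_0\leq^*r\down{\nu}$, $u_1\leq^{**}r\up{\nu}$, and an $\LL_s$-name $\tau$, such that
\[
s\append u_0\append u_1\forces\dot A\cap\dom\nu=\tau.
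\]
An ordinal $\xi^*<\mo(\vE)$ is a \emph{bound} for $\pi$ if $X_{s'\append r}\notin E_\xi(f)$ whenever $s'\leq s$ and $\xi^*\leq\xi<\mo(\vE)$.
\end{definition}

Note that strengthening $s$ can only enlarge $X_{s\append r}$.
We will see that $\dot A$ not being low makes each $X_\pi$ small, while approximation makes these sets cover the objects of positive order.

\subsection{A single position}
Let $\pi=s\append r$ be a position, and let $h$ be the Cohen part of $r$.
Then $\ordered{N,h}$ is a good pair.
For $s'\leq s$ and $g\in\CC$, write $s'\forces_g\varphi$ if there is $T'$ such that $s'\append\ordered{g,T'}$ is a condition forcing $\varphi$.
Define the $\LL_s$-name
\[
\dot B_\pi=\setof{\ordered{\check\beta,s'}}{\beta<\gamma,\ s'\leq s,\ s'\forces_h\beta\in\dot A}.
\]

\begin{lemma}\label{Guess}
\leavevmode
\begin{enumerate}
\item
For each $\beta<\gamma$, densely many $s'\leq s$ satisfy $s'\forces_h\beta\in\dot A$ or $s'\forces_h\beta\notin\dot A$.
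Such an $s'$ decides $\beta\in\dot B_\pi$ in the same way.
\item
$\dot B_\pi\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the open sets $U=\setof{g\in\CC}{s'\forces_g\varphi}$, where $s'\leq s$ and $\varphi$ is $\beta\in\dot A$ or $\beta\notin\dot A$ for some $\beta<\gamma$.
There are fewer than $\gl$ of them.
Hence the intersection of the sets $U\cup U^\perp$ is dense open, and it belongs to $N$.
Take $g\in N$ in this intersection with $g\subseteq h$.
For each of the sets $U$, if some extension of $h$ is in $U$ then already $g\in U$.
So $\dot B_\pi$ can be defined with $g$ in place of $h$, which proves (2).

By the Prikry property, for each $s'\leq s$ some direct extension of $s'\append r$ decides $\beta\in\dot A$.
By the above, its last Cohen part can be replaced with $h$.
This gives the density in (1).
Two conditions with last Cohen part $h$ and with compatible lower parts in $\LL_s$ are compatible.
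This gives the rest of (1).
\end{proof}

\begin{lemma}\label{Bound}
There is $s'\leq s$ such that the position $s'\append r$ has a bound.
\end{lemma}
\begin{proof}
Let $D$ be the set of conditions $q$ having an initial segment $s'\in\LL_s$ such that, for some $\beta<\gamma$, the condition $q$ decides $\beta\in\dot A$ and $s'$ decides $\beta\in\dot B_\pi$ in the opposite way.
The set $D$ is open, and $D\in N$ by Lemma \ref{Guess}.
Since $\dot A$ is forced not to be low, $D$ is dense below $\pi$.
Apply Fact \ref{Quoted}(\ref{F:Tree}) to $D\cup D^\perp$.
We get $s'\leq s$, a fat tree $S$, and $r(\gmv)\leq^{**}r_{\ordered{\gmv}}$ with $s'\append r(\gmv)\in D$ for each maximal $\gmv\in S$.

We may assume there is a nonzero $\xi^*<\mo(\vE)$ such that each successor set of $S$ belongs to $E_\zeta(f)$ for some $\zeta<\xi^*$.
If $\theta\geq\gl$ this holds because $|S|<\gl$.
If $\theta<\gk$, label each non-maximal node with an $i<\theta$ for which $\xi_i$ serves at this node.
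Then use $\gk$-completeness, from the last level down, to shrink $S$ so that the labels are constant on each level.

We show $\xi^*$ is a bound for $s'\append r$.
Assume on the contrary that $s''\leq s'$, $\xi\geq\xi^*$, and $X_{s''\append r}\in E_\xi(f)$.
Write $j=j_\xi$ and $\mc=\mc_\xi(\dom f)$.
Note $\dom\mc\cap j(\gamma)=j''\gamma$.
Thus in $M_\xi$ there are $u_0\leq^*j(r)\down{\mc}$, $u_1\leq^{**}j(r)\up{\mc}$, and an $\LL_{s''}$-name $\tau$, such that
\[
s''\append u_0\append u_1\forces j(\dot A)\cap j''\gamma=\tau.
\]
Here $u_0$ is a block for $\vE\restricted\xi$ whose domain contains $\dom f$.
Call $\gmv$ liftable if it is the restriction to $\dom f$ of a sequence $\gmv^{\,+}$ which can be added to $u_0$.
The empty sequence is liftable.
So is some maximal node of $S$.
Indeed, we can build $\gmv^{\,+}$ one object at a time, since the large set of $u_0$ belongs to the measures of all $E_\zeta$ with $\zeta<\xi$, and each successor set of $S$ pulls back to a member of one of these measures.
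We claim the following.
\begin{itemize}
\item[$(*)$]
Assume $t\leq s''$, $\gmv$ is liftable, $r'\leq^{**}r_{\ordered{\gmv}}$, and $t\append r'$ decides $\beta\in\dot A$.
Then $t$ decides $j(\beta)\in\tau$ in the same way.
\end{itemize}
To see this, consider in $M_\xi$ the two conditions
\[
j(t\append r')_{\ordered{\mc}}
\qquad\text{and}\qquad
t\append(u_0)_{\ordered{\gmv^{\,+}}}\append u_1,
\]
where in the first one $\mc$ is added to the last block.
The first is a $\leq^{**}$-extension of $t\append j(r)_{\ordered{j(\gmv),\mc}}$.
By \eqref{eq:Reflect} the members of $\gmv$ have order less than $\xi=\mo(\mc)$, and $j(\gmv){\downarrow}\mc=\gmv$.
So by Claim \ref{Commute}(1) the second is a $\leq^*$-extension of the same condition.
Intersecting large sets, we get a common extension of the two which begins with $t$.
It decides $j(\beta)\in j(\dot A)$ in the way $t\append r'$ decides $\beta\in\dot A$, and it forces $j(\dot A)\cap j''\gamma=\tau$.
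Since $\tau$ is an $\LL_{s''}$-name, $(*)$ follows.

Now take a liftable maximal $\gmv\in S$, and let $\beta$ witness $s'\append r(\gmv)\in D$.
By Lemma \ref{Guess} there are $t\leq s''$ and $r'\leq^{**}r$ such that $t\append r'$ decides $\beta\in\dot A$.
This decision agrees with the one $s'$ makes about $\beta\in\dot B_\pi$.
Hence $t\append r'$ and $t\append r(\gmv)$ decide $\beta\in\dot A$ in opposite ways.
Applying $(*)$ to both, we find that $t$ forces both $j(\beta)\in\tau$ and $j(\beta)\notin\tau$, a contradiction.
\end{proof}

\subsection{All positions together}
Let $\nu\in T$ have positive order, and let $w\leq s_0\append p\down{\nu}$.
Write $w=s\append u$, where $u$ is the last block.
Let $\gmv{\downarrow}\nu$ be the sequence which was added to $p\down{\nu}$ in forming $w$.
By Claim \ref{Commute}, $\pi(w)=s\append p\up{\gmv}$ is a position, $\pi(w)<\nu$, and $u\leq^*(p\up{\gmv})\down{\nu}$.

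\begin{lemma}\label{Cover}
Each $w\leq s_0\append p\down{\nu}$ has an extension $w'$ such that $\nu\in X_{\pi(w'')}$ for every $w''\leq w'$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{Guess} to the position $\sigma=w\append p\up{\nu}$, whose last Cohen part is $h=f\up{\nu}$.
For each $w'\leq w$ and $\beta\in\gamma\cap\dom\nu$ such that $w'\forces_h\beta\in\dot A$ or $w'\forces_h\beta\notin\dot A$, choose a witnessing large set.
Fewer than $\gk$ sets are chosen.
Intersecting them we get $u_1\leq^{**}p\up{\nu}$ such that
\[
w\append u_1\forces\dot A\cap\dom\nu=\dot B_\sigma\cap\dom\nu.
\]
Since $q_0$ approximates $\dot A$, the condition $w$ forces in $\LL_w$ that $\dot B_\sigma\cap\dom\nu\in V[\dot G_{s_0}]$.
So there are $w'\leq w$ and an $\LL_{s_0}$-name $\tau$ such that $w'\append u_1\forces\dot A\cap\dom\nu=\tau$.
For each $w''\leq w'$, the last block of $w''$, together with $u_1$ and $\tau$, witnesses $\nu\in X_{\pi(w'')}$.
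\end{proof}

\begin{proof}[Proof of Claim \ref{Reflection} when $\theta\geq\gl$]
There are fewer than $\gl$ positions, and strengthening the lower part of $\pi$ enlarges $X_\pi$.
So by Lemma \ref{Bound} there is a nonzero $\xi<\mo(\vE)$ such that $X_\pi\notin E_\xi(f)$ for every position $\pi$.
By Lemma \ref{Cover}, $E_\xi(f)$-almost every $\nu$ belongs to $X_\pi$ for some $\pi<\nu$.
By Claim \ref{Normality} a single $\pi$ serves on a set in $E_\xi(f)$, a contradiction.
\end{proof}

When $\theta<\gk$ the bounds may be cofinal in $\mo(\vE)$, so we close off under them along the generic sequence instead.

\begin{proof}[Proof of Claim \ref{Reflection} when $\omega<\theta<\gk$]
Among the objects whose domain contains all the $\xi_i$, set
\[
O_i=\setof{\nu}{\mo(\nu)=\ogn(\xi_i)},\qquad
O_{<i}=\setof{\nu}{\mo(\nu)<\ogn(\xi_i)}.
\]
Then $O_i\in E_\zeta(f)$ exactly when $\zeta=\xi_i$, and $O_{<i}\in E_\zeta(f)$ exactly when $\zeta<\xi_i$.
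We may assume that $T$ was chosen at the outset so that each $\nu\in T$ satisfies the following.
\begin{enumerate}
\item[(a)]
Each $\xi_i$ is in $\dom\nu$, the sequence $\ordered{\ogn(\xi_i)\mid i<\theta}$ is continuous, and $\ogn(\xi_i)=\xi_i$ if $\xi_i<\gk$.
\item[(b)]
If $\nu\in O_i\cup O_{<i}$ has positive order, then $(O_{<i})\down{\nu}$ is $\vec e_\nu$-large.
\item[(c)]
If $\nu\in O_i$ and $k<i$, then $(O_k)\down{\nu}$ belongs to one of the measures of $\vec e_\nu$.
\end{enumerate}
Indeed, $\theta<\gk$, and by \eqref{eq:Reflect} each $\mc_\zeta(\dom f)$ has the corresponding properties.

For $\nu\in T\cap O_i$ let $p^\nu\leq^{**}p_{\ordered{\nu}}$ be obtained by shrinking the large set of $p\down{\nu}$ to $(T\cap O_{<i})\down{\nu}$.
In an extension of $p^\nu$, viewed as an extension of $p$, the object $\nu$ is the first added object belonging to $O_i$.
So by Claim \ref{Commute}(2) the conditions $p^\nu$, for $\nu\in T\cap O_i$, are pairwise incompatible.

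Let $Y_i$ be the set of $\nu\in T\cap O_i$ such that $\nu\notin X_\pi$ for every position $\pi<\nu$ with $X_\pi\notin E_{\xi_i}(f)$.
By Claim \ref{Normality}, $Y_i\in E_{\xi_i}(f)$.
By Fact \ref{Quoted}(\ref{F:Predense}) and $\gk$-completeness there is $p^*\leq^{**}p$ below which $\setof{p^\nu}{\nu\in Y_i}$ is predense for every $i<\theta$.

Let $G$ be generic with $s_0\append p^*\in G$.
For each $i<\theta$ there is a unique $\nu_i\in T\cap O_i$ with $s_0\append p^{\nu_i}\in G$, and it belongs to $Y_i$.
By Lemma \ref{Bound} and genericity, some position of the form $s\append p\up{\nu_i}$ belongs to $G$ and has a bound.
Let $F(i)<\theta$ be least such that $\xi_{F(i)}$ is a bound for such a position.
All objects lie above $\theta$, so by Fact \ref{Quoted}(\ref{F:Prikry}) no subset of $\theta$ is added.
Thus $\theta$ is regular and uncountable in $V[G]$, and some limit $i<\theta$ is closed under $F$.

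Back in $V$, fix a limit $i<\theta$, an object $\nu\in Y_i$, and a condition $q$ below both $s_0\append p^*$ and $s_0\append p^\nu$ which forces that $i$ is closed under $\dot F$.
Write $q=w\append q^+$, where $w$ ends with the block of $\nu$.
Let $w'\leq w$ be given by Lemma \ref{Cover}, and let $\gmv{\downarrow}\nu$ be the sequence added to $p\down{\nu}$ in forming $w'$.
The members of $\gmv$ are in $O_{<i}$.
By (a) there is $k<i$ such that all of them are in $O_{<k}$.

We extend $w'$ in two steps.
By (c), we can add to its last block an object whose restriction to $\ran\ogn$ is $\mu{\downarrow}\nu$ for some $\mu\in T\cap O_k$.
By (b), we can then shrink the large sets in the blocks of $\mu$ and of the members of $\gmv$, so that their elements restrict to reflections of objects from $O_{<k}$.
Write the result as $s_1\append u$, where $u$ is the block of $\nu$.

Each member of $\gmv$ has order less than $\mo(\mu)$.
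If $\xi_k<\gk$ this follows from (a), and otherwise it holds because $\mo(\mu)\geq\gk(\mu)$.
Hence, by Claim \ref{Commute}(1), the condition $q'=s_1\append u\append q^+$ extends $s_0\append p^\mu$, and
\[
\pi(s\append u)=s\append p\up{\mu}\qquad\text{for each }s\leq s_1.
\]
The condition $q'$ forces $\dot\nu_k=\mu$ and $\dot F(k)<i$.
Therefore there is $s_2\leq s_1$ such that the position $\pi=s_2\append p\up{\mu}$ has a bound less than $\xi_i$.
In particular $X_\pi\notin E_{\xi_i}(f)$.
However $\pi=\pi(s_2\append u)<\nu$, and $\nu\in X_\pi$ by the choice of $w'$.
This contradicts $\nu\in Y_i$.
\end{proof}

\section{The Projections}\label{sec:Projections}
Let $\dot A$ again be a name for a subset of an arbitrary ordinal $\delta$.
The lower part provided by Claim \ref{Reflection} depends on the set $a$.
Our next step removes this dependence.

\begin{definition}
A condition with lower part $s$ \emph{reduces} $a\subseteq\delta$ if it forces $\dot A\cap a=\tau$ for some $\LL_s$-name $\tau$.
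A condition $s\append\ordered{f,T}$ is \emph{settled} if for each $g\supseteq f$ in $\CC$ and each $a\in[\delta]^{<\gl}$, some condition $s\append\ordered{h,T'}$ with $h\supseteq g$ reduces $a$.
\end{definition}

\begin{claim}\label{Settled}
If $q_0$ approximates $\dot A$ then $q_0$ has a settled extension.
\end{claim}
\begin{proof}
Assume not.
Take a good pair $\ordered{N,f}$ with $\dot A,\delta\in N$, and a condition $q_1\leq^*q_0$ with last Cohen part $f$.
By Claim \ref{Reflection} some $q=s\append\ordered{h',T'}\leq q_1$ reduces $N\cap\delta$.
There is $\gnv$ such that $h'$ extends $h=f\up{\gnv}$.

Let $U$ be the set of $g\in\CC$ for which there is $a\in[\delta]^{<\gl}$ reduced by no condition $s\append\ordered{g',T''}$ with $g'\supseteq g$.
The set $U$ is open and belongs to $N$.
Since $q$ is not settled, $h$ has an extension in $U$.
As $\ordered{N,h}$ is a good pair, $h$ extends some $g\in(U\cup U^\perp)\cap N$, and necessarily $g\in U$.
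By elementarity there is a witness $a\in N$ for $g\in U$.
Then $a\subseteq N\cap\delta$, so $q$ reduces $a$.
Since $h'\supseteq g$, this is a contradiction.
\end{proof}

Let $\QQ$ be a complete Boolean algebra, whose underlying set we take to be an ordinal $\delta$.

\begin{claim}\label{Absorb}
Assume $q=s\append\ordered{f,T}$ is settled and forces that $\dot A$ is $\QQ$-generic over $V$.
Let $H\times K\subseteq\LL_s\times\CC$ be generic with $f\in K$.
Then
\[
A^*=\setof{c\in\QQ}{\exists s'\in H\ \exists h\in K\ \exists T'\ \bigl(q\geq s'\append\ordered{h,T'}\forces c\in\dot A\bigr)}
\]
is $\QQ$-generic over $V$.
\end{claim}
\begin{proof}
Any two of the conditions appearing in the definition have a common extension of the same form.
Hence $A^*$ is a filter.
Let $D\subseteq\QQ$ be dense, $s_1\leq s$, and $g_1\supseteq f$.
We find an extension of $\ordered{s_1,g_1}$ forcing that $A^*$ meets $D$.

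Apply Fact \ref{Quoted}(\ref{F:Cover}) to the conditions which force some member of $D$ into $\dot A$ or are incompatible with $q$.
We get $s_2\leq s_1$, $g_2\supseteq g_1$, a set $T_2$, and $a\in[D]^{<\gl}$, such that
\[
q\geq s_2\append\ordered{g_2,T_2}\forces\dot A\cap a\neq\emptyset.
\]
Since $q$ is settled, there are $\ordered{h,T'}\leq^*\ordered{g_2,T_2}$ and an $\LL_s$-name $\tau$ with $s\append\ordered{h,T'}\forces\dot A\cap a=\tau$.
Then $s_2$ forces $\tau\neq\emptyset$.
Choose $s_3\leq s_2$ and $c\in a$ with $s_3\forces c\in\tau$.
Then $s_3\append\ordered{h,T'}\forces c\in\dot A$, so $\ordered{s_3,h}$ is as required.
\end{proof}

We will use the following standard remark.
Assume a forcing notion $\mathbb R$ forces that $\dot A^*$ is $\QQ$-generic over $V$ and contains $c_0$.
Let $c$ be the meet of all the elements which $\mathbb R$ forces into $\dot A^*$.
Then $0<c\leq c_0$, and $x\mapsto\|x\in\dot A^*\|$ is a complete embedding of $\QQ\restricted c$ into $\ro(\mathbb R)$.

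\begin{proof}[Proof of the theorem]
We begin with (2).
The set $b$ is low, say $b\in V[G_{s_0}]$.
If $x\in V$ has size less than $\gk$, then $A\cap x$ is coded over $V$ by a bounded subset of $\gk$ in $V[A]$.
Hence $A\cap x\in V[G_{s_0}]$.
So some $q_0\in G$ approximates a name $\dot A$ for $A$ and forces it to be $\QQ$-generic.

Let $Z$ be the set of nonzero $c$ such that $\QQ\restricted c$ is a projection of $\LL_s\times\Add(\gl,\gee)$ for some $s$.
Assume $A\cap Z=\emptyset$.
By genericity some $c_0\in A$ has no member of $Z$ below it, and we may assume $q_0\forces c_0\in\dot A$.
By Claim \ref{Settled} there is a settled condition $s\append\ordered{f,T}\leq q_0$.
By Claim \ref{Absorb}, the forcing $\LL_s\times\CC$ adds, below $\ordered{s,f}$, a $\QQ$-generic filter containing $c_0$.
The remark above and Claim \ref{Cohen}(1) give a member of $Z$ below $c_0$, a contradiction.

We turn to (1).
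A projection of $\Add(\gl,\gee)$ is a projection of $\PP$ by Claim \ref{Cohen}(2).
Conversely, assume $\QQ$ is a projection of $\PP$ adding no bounded subset to $\gk$.
Let $\dot A$ name the induced generic filter.
Every condition approximates $\dot A$.
Fix a nonzero $c_0\in\QQ$, and take a settled condition forcing $c_0\in\dot A$.
Let $H$, $K$ and $A^*$ be as in Claim \ref{Absorb}.

We show $A^*\in V[K]$.
Otherwise, working in $V[K]$, take $s'\in H$ forcing that $\dot A^*$ is $\QQ$-generic over $V$ and is not in $V[K]$.
For each $s''\leq s'$ choose an element of $\QQ$ whose membership in $\dot A^*$ is not decided by $s''$.
The set $x$ of chosen elements has size less than $\gk$, so $x\in V$ by the closure of $\CC$.
Since $\QQ$ adds no bounded subset to $\gk$, the condition $s'$ forces $\dot A^*\cap x\in V$.
Then some $s''\leq s'$ decides all of $\dot A^*\cap x$, contrary to the choice of $x$.

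Thus below some condition $\CC$ adds a $\QQ$-generic filter containing $c_0$.
Set $\mathbb B=\ro(\Add(\gl,\gee))$.
By the remark and Claim \ref{Cohen}(1), the elements $c$ for which $\QQ\restricted c$ embeds completely into $\mathbb B$ are dense in $\QQ$.
Take a maximal antichain $I$ of such elements.
By the $\gl^+$-cc, $|I|\leq\gl$.
Then $\QQ\simeq\prod_{c\in I}\QQ\restricted c$ embeds completely into $\mathbb B^I$.
Finally, $\Add(\gl,\gee)$ has a maximal antichain of size $\gl$, and it is isomorphic to its restriction below any condition.
Hence $\mathbb B\simeq\mathbb B^\gl$, and so $\mathbb B^I\simeq\mathbb B$.
\end{proof}

\begin{corollary}
Let $G\subseteq\PP$ be generic, and let $W$ be a model of ZFC with $V\subseteq W\subseteq V[G]$.
\begin{enumerate}
\item
If $W$ has no new bounded subset of $\gk$, then it has no new $<\gl$-sequence of ordinals, and its cofinalities are those of $V$.
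\item
Assume that in $W$ either $\gk$ is singular, or $(\gk^+)^V$ is collapsed, or $2^\gk>\gk^+$.
Then for no bounded $b\subseteq\gk$ in $V[G]$ do all the bounded subsets of $\gk$ in $W$ belong to $V[b]$.
\end{enumerate}
\end{corollary}
\begin{proof}
The model $W$ is a generic extension of $V$ by a complete subalgebra $\QQ$ of $\ro(\PP)$.
In (1), take an element of the generic filter forcing that no bounded subset is added to $\gk$.
The proof of the first item of the theorem applies below this element, and $\Add(\gl,\gee)$ is $<\gl$-closed and has the $\gl^+$-cc.
For (2), use the second item of the theorem, noting that $\LL_s\times\Add(\gl,\gee)$ preserves the cofinalities from $\gk$ up, as well as $2^\gk=\gk^+$.
\end{proof}

\end{document}
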